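\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ass}[2]{\vskip0.3cm\noindent{\bf #1}. {\sl #2}\vskip0.3cm\noindent}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{transfer}}
\newcommand{\Dg}{D_{\mathrm{geom}}}
\newcommand{\Ds}{D^{\mathrm{st}}_{\mathrm{geom}}}

\begin{document}

\title{The twisted weighted fundamental lemma for singular distributions:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

\medskip

This note concerns Waldspurger's article [II], which became chapter II of [MW].
Three statements of that article are called theorems. Two of them, 1.10 and
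1.16, express the stabilization of the invariant weighted orbital integrals.
They are only announced there, and we do not prove them here. The theorem which
[II] does prove is 4.4: the twisted weighted fundamental lemma holds for every
stable geometric distribution, however singular its support. We give a much
shorter proof of this theorem, in the same generality. We take from [II] the
definitions needed to state it and none of the results used to prove it.

Our starting point is the same as that of [II], namely the usual weighted
fundamental lemma for strongly regular elements. It was reduced in [W] to two
statements on Lie algebras. After Ng\^o [N] and Chaudouard and Laumon [CL],
these have been proved for general unramified groups, in large residue
characteristic, by Halleck-Dub\'e [H]; see also Gratien and Pig\'e [GP]. The
problem is to remove the regularity assumption. The only solution we know is the
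one in [II], which Li also follows for the metaplectic group ([Li] 6.8). It
first reaches the equisingular elements by means of ordinary, stable and
weighted Shalika germs ([II] 2.1--2.3, 2.6, 4.5). It then translates by a
central element $a$ of the Levi subgroup and determines the whole expansion of
the weighted integrals as $a\to1$. This requires a quantitative form of Arthur's
convergence proof, the behaviour of his exponents under induction of unipotent
classes, a descent formula at singular elements, and a study of certain spaces
of germs ([II] 1.2--1.4, 1.7, 3.1, 3.2, 4.6, 4.7).

An example shows why less is enough. Take $G=GL(2)$ over ${\mathbb Q}_p$ with
$p$ odd. Let $M$ be the diagonal torus, $f$ the characteristic function of
$GL(2,{\mathbb Z}_p)$, and $a_k=\mathrm{diag}(1,1+p^k)$. For suitable measures,
$$J_M^G(a_k,f)=\int_{{\mathbb Z}_p}\max(0,k-\mathrm{val}(n))\,dn
=k-\frac1{p-1}+\frac{p^{-k}}{p-1}.$$
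This is a polynomial in $k$ plus an exponentially small error, and one can see
that without computing the integral. Indeed, the integrand is affine in $k$ once
$k\geq\mathrm{val}(n)$, so its second difference is supported on a set of
measure at most $p^{-k}$. Now the counterterm in Arthur's definition of
$J_M^G(1,f)$ is a multiple of $k$. Whatever its coefficient, $J_M^G(1,f)$ has to
be the constant term $-1/(p-1)$ of the polynomial.

The same reasoning works in general. In the first section, one change of
variables writes a weighted integral at an equisingular element as an ordinary
orbital integral on the Levi space. In the second, we use this formula along a
single well chosen curve, and show that every weighted integral is a constant
term as above. In the third, we deduce the theorem from these two facts.

Here is what comes from earlier work. The plan of going through the equisingular
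elements and then taking a constant term is Waldspurger's. The curve of 2.1 was
suggested by his proof of lemma 4.6 in [II], which also separates the scales of
the simple roots and uses the bound $6$ on the coefficients of roots. From
Arthur [A1] come the change of variables, the expression of the weights by norms
of vectors, the use of Ranga Rao's formula, and the device of discarding the set
where a polynomial is small (used again in [II] 1.2(3)). What we add is the
restriction to one curve and the argument by finite differences, which make it
unnecessary to know any other term of the expansion, together with the remark
that the same change of variables replaces the Shalika germs.

\section{Weighted orbital integrals}

\subsection{The hypotheses}

The field $F$ is a finite extension of ${\mathbb Q}_p$. We use the language of
[I]. Thus $G$ is a connected reductive group over $F$, $\tG$ is a twisted space
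under $G$ with $\tG(F)\neq\emptyset$, and ${\bf a}\in H^1(W_F,Z(\hat G))$
defines a unitary character $\omega$ of $G(F)$. The automorphism $\theta$ of
$Z(G)$ has finite order. We fix a parabolic space $\tP=\tM U$, a special maximal
compact subgroup $K$ of $G(F)$ in good position relative to $M$, and Haar
measures such that $dg=dm\,du\,d\kappa$ for $g=mu\kappa\in M(F)U(F)K$. Put
$A=A_{\tM}$ and let $\Sigma(A)$ be the set of all roots of $A$ in $G$.

For $\gamma\in\tM(F)$ with semisimple part $\eta$, let $M_\gamma$ be its
connected centralizer and
$D^{\tM}(\gamma)=|\det(1-\ad_\eta;\mathfrak m/\mathfrak m_\eta)|$. If $\omega$
is trivial on $M_\gamma(F)$, the orbital integral of
$\varphi\in C_c^\infty(\tM(F))$ is
$$I^{\tM}(\gamma,\omega,\varphi)=D^{\tM}(\gamma)^{1/2}
\int_{M_\gamma(F)\backslash M(F)}\omega(m)\varphi(m^{-1}\gamma m)\,dm.$$
For the other $\gamma$, all orbital integrals, weighted or not, are zero by
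convention, and we disregard them. The orbital integrals span the space
$\Dg(\tM(F),\omega)$ of geometric distributions. One can multiply such a
distribution $\bg$ by a locally constant function invariant under conjugation.
One can also translate it by $a\in A(F)$: we put
$(a\bg)(\varphi)=\bg(\varphi(a\,\cdot))$. This carries the orbital integral at
$\gamma$ to the one at $a\gamma$.

\subsection{Definition of the weighted integrals}

Let $\tL\in{\cal L}(\tM)$ be a Levi space containing $\tM$. Arthur's weight
$v_{\tL}$ is a function on $L(F)\backslash G(F)/K$. It is a polynomial in the
vectors $H_Q(g)$ attached by the Iwasawa decomposition to the parabolic spaces
$\tilde Q\in{\cal P}(\tL)$ ([A2] (6.5)). It follows that

\medskip

(1) $v_{\tL}(g)$ is a polynomial in finitely many functions
$\log\|g^{-1}w\|$, where $w$ is a nonzero vector in an algebraic representation
of $G$ over $F$ and $\|\cdot\|$ is the norm defined by a $K$-stable lattice.

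\medskip

Indeed, if $Q$ acts on $w$ by the character $\chi$, then
$\log\|g^{-1}w\|=\log\|w\|-\langle\chi,H_Q(g)\rangle$. The characters so
obtained span $X^*(Q)_F\otimes{\mathbb Q}$, since they include the
$F$-characters of $G$ and the determinants on the nilradicals of the
$F$-parabolic subgroups containing $Q$.

An element $\gamma\in\tM$ with semisimple part $\eta$ is $\tG$-equisingular if
$G_\eta=M_\eta$. Then $G_\gamma=M_\gamma$. For such a $\gamma\in\tM(F)$ and for
$f\in C_c^\infty(\tG(F))$,
$$J_{\tL}^{\tG}(\gamma,\omega,f)=D^{\tG}(\gamma)^{1/2}
\int_{M_\gamma(F)\backslash G(F)}\omega(g)f(g^{-1}\gamma g)v_{\tL}(g)\,dg.
\leqno(2)$$
The definition is extended to every $\gamma\in\tM(F)$ by
$$J_{\tM}^{\tG}(\gamma,\omega,f)=\lim_{a\to1}\sum_{\tL\in{\cal L}(\tM)}
r_{\tM}^{\tL}(\gamma,a)J_{\tL}^{\tG}(a\gamma,\omega,f),\leqno(3)$$
where $a\in A(F)$ and $\alpha(a)\neq1$ for all $\alpha\in\Sigma(A)$. The
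coefficients come from a $(\tG,\tM)$-family of the form
$\prod_{\alpha>0}|\alpha(a)-\alpha(a)^{-1}|^{\langle\lambda,\rho(\alpha,\gamma)\rangle/2}$.
The exponents $\rho(\alpha,\gamma)$ of [II] 1.5 differ slightly from those of
[A1]. The reader may use either, because all we need is:

\medskip

(4) $r_{\tM}^{\tM}=1$, and $r_{\tM}^{\tL}(\gamma,a)$ is a homogeneous polynomial
of degree $d(\tL)=\dim A-\dim A_{\tL}$ in the numbers
$\log|\alpha(a)-\alpha(a)^{-1}|$, $\alpha\in\Sigma(A)$.

\medskip

By linearity one obtains $J_{\tM}^{\tG}(\bg,f)$ for $\bg\in\Dg(\tM(F),\omega)$.

\subsection{A formula at the equisingular elements}

For $x\in\tM$, put
$$\pi(x)=\det(1-\ad_x^{-1};\mathfrak u).$$
This regular function is invariant under conjugation by $M$ and depends only on
the semisimple part of $x$. The Killing form identifies the opposite nilradical
$\bar{\mathfrak u}$ with the dual of $\mathfrak u$, so that
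$\pi(x)=\det(1-\ad_x;\bar{\mathfrak u})$. Hence $x$ is $\tG$-equisingular if and
only if $\pi(x)\neq0$. In that case, for $x\in\tM(F)$,
$$D^{\tG}(x)^{1/2}=D^{\tM}(x)^{1/2}\delta_{\tP}(x)^{1/2}|\pi(x)|,
\quad\text{where }\delta_{\tP}(x)=|\det(\ad_x;\mathfrak u)|.\leqno(1)$$

Suppose $\pi(x)\neq0$ and consider the relation $u^{-1}xu=xn$ between two
elements $u,n$ of $U$. Grade $\mathfrak u$ by a cocharacter of $A$ which is
positive on the roots in $U$. The component of degree $i$ of $\log n$ is
$(1-\ad_x^{-1})(\log u)_i$ plus a regular function of $x$ and of the components
of $\log u$ of lower degree. Solving degree by degree, we find a unique solution
$u=u(x,n)$, which is a morphism $\{\pi\neq0\}\times U\to U$ defined over $F$. For
fixed $x\in\tM(F)$, we have $dn=|\pi(x)|\,du$.

Fix $f\in C_c^\infty(\tG(F))$. Define $\Phi\in C_c^\infty(\tM(F)\times U(F))$ by
$$\Phi(x,n)=\delta_{\tP}(x)^{1/2}\int_K\omega(\kappa)f(\kappa^{-1}xn\kappa)\,d\kappa.$$
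Write $g=mu\kappa$ in 1.2(2) and replace the variable $u$ by $n$, with
$x=m^{-1}\gamma m$. Using (1) and the triviality of $\omega$ on $U(F)$, we get,
for $\pi(\gamma)\neq0$,
$$J_{\tL}^{\tG}(\gamma,\omega,f)=I^{\tM}(\gamma,\omega,\varphi_{\tL}),\qquad
\varphi_{\tL}(x)=\int_{U(F)}\Phi(x,n)\,v_{\tL}(u(x,n))\,dn.\leqno(2)$$

\ass{Lemma}{Let $\epsilon>0$. There is $\varphi\in C_c^\infty(\tM(F))$ such that
$J_{\tM}^{\tG}(\bg,f)=\bg(\varphi)$ for every $\bg\in\Dg(\tM(F),\omega)$
supported in $\{|\pi|\geq\epsilon\}$.}

Proof. The set $\{|\pi|\geq\epsilon\}$ is open, closed and invariant under
conjugation. Above this set, the integrand defining $\varphi_{\tM}$ is locally
constant and compactly supported in $(x,n)$. Take $\varphi=\varphi_{\tM}$ on this
set and $\varphi=0$ elsewhere. $\square$

\section{Expansion along a curve}

\subsection{Adapted curves}

Let $t\mapsto a(t)$ be an analytic map from a neighbourhood of $0$ in $F$ to
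$A(F)$, with $a(0)=1$. We call it a curve {\it adapted} to $(\tG,\tM)$ if, for
each $\alpha\in\Sigma(A)$, there is an integer $i(\alpha)\geq1$ such that
$$|\alpha(a(t))-\alpha(a(t))^{-1}|=|t|^{i(\alpha)}\quad\text{for small }t.\leqno(1)$$
The point is that there is no constant factor on the right. We put $a_k=a(p^k)$
for large integers $k$. By 1.2(4), for each $\gamma\in\tM(F)$ there are constants
$c_{\tL}$, with $c_{\tM}=1$, such that
$$r_{\tM}^{\tL}(\gamma,a_k)=c_{\tL}\,k^{d(\tL)}.\leqno(2)$$
We also have

\medskip

(3) if $x\in\tM(\bar F)$, then $\pi(a_kx)\neq0$ for large $k$.

\medskip

Indeed, $\pi(a_kx)$ is a product of factors $1-\zeta\alpha(a_k)^{-1}$, where
$\zeta$ is an eigenvalue of $\ad_x^{-1}$ on the root space
$\mathfrak u_\alpha$, and $\alpha(a_k)$ tends to $1$ without being equal to $1$.

\ass{Lemma}{Suppose $p>5$. There is a curve for which (1) holds for every
$\alpha\in\Sigma(A)$, and still holds when $\alpha$ is replaced by a multiple
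$m\alpha$ with $m$ prime to $p$.}

Proof. Choose a Borel pair $(B,T)$ with $T\subset M$ and $B\subset P$. Let
$\Delta^M\subset\Delta$ be the sets of simple roots of $M$ and $G$. They are
preserved by the group $\Theta$ of automorphisms of $X_*(T)$ generated by
$\theta$ and the quasi-split Galois action. The lattice $X_*(A)$ consists of the
cocharacters fixed by $\Theta$ and orthogonal to $\Delta^M$. Let
$o_1,\ldots,o_r$ be the orbits of $\Theta$ in $\Delta-\Delta^M$, and let
$X_i\in X_*(A)\otimes{\mathbb Q}\subset\mathfrak a(F)$ be the sum of the
fundamental coweights attached to $o_i$. Put
$$a(t)=\exp(tX_1+t^2X_2+\cdots+t^rX_r).$$
Let $\alpha\in\Sigma(A)$ be the restriction of a root $\beta$ of $T$. Then
$\langle\alpha,X_i\rangle$ is the sum of the coefficients of $\beta$ on $o_i$.
These integers are not all zero, and they lie between $-6$ and $6$. In fact
$\beta$ belongs to one irreducible component of the root system, and $o_i$ meets
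this component in at most one orbit of a group of diagram automorphisms. The
coefficients of the highest root are at most $6$, and their sum over an orbit
with more than one element is at most $4$ (types $A$, $D$, $E_6$). Let
$i(\alpha)$ be the least $i$ with $\langle\alpha,X_i\rangle\neq0$. For $m$ prime
to $p$ and small $t$,
$$|\alpha(a(t))^m-\alpha(a(t))^{-m}|
=|2m\langle\alpha,X_{i(\alpha)}\rangle t^{i(\alpha)}|=|t|^{i(\alpha)}.\quad\square$$

\subsection{An estimate for orbital measures}

Fix $\gamma\in\tM(F)$ and let ${\cal O}$ be its conjugacy class under $M(F)$. Let
$\mu$ be the positive measure on ${\cal O}\times U(F)$ which is the image of
$dm\,dn$ by $(m,n)\mapsto(m^{-1}\gamma m,n)$, where
$m\in M_\gamma(F)\backslash M(F)$.

\ass{Lemma}{Let $W$ be a regular map over $F$ from $\tM\times U$ to a
finite-dimensional normed vector space, not identically zero on
${\cal O}\times U(F)$. Let $\Gamma$ be the intersection of ${\cal O}\times U(F)$
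with a compact subset of $\tM(F)\times U(F)$. There are $c,C>0$ such that, for
all $\epsilon>0$,
$$\mu\{z\in\Gamma;\ \|W(z)\|\leq\epsilon\}\leq C\epsilon^c.$$}

Proof. Write the Jordan decomposition $\gamma=\exp(Y)\eta$ and put $R=M_\eta$.
Then $Y\in\mathfrak r(F)$ is nilpotent and $M_\gamma=R_Y$. Let
$V\subset\mathfrak r$ be the sum of the spaces of weight $\geq2$ for an
$\mathfrak{sl}_2$-triple in which $Y$ has weight $2$ (take $V=0$ if $Y=0$). We
use the two classical facts on which the convergence of orbital integrals rests.

$\bullet$ Harish-Chandra's compactness lemma ([A1] lemma 2.1). The $m\in M(F)$
such that $m^{-1}y\eta m$ lies in a given compact set for some unipotent
$y\in R(F)$ have relatively compact image in $R(F)\backslash M(F)$. (As $\theta$
has finite order on the centre, $\tM$ is a component of a non-connected reductive
group, which is the setting of [A1].)

$\bullet$ Ranga Rao's formula ([R] theorem 1). The invariant measure on the
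$R(F)$-orbit of $Y$ is the image by $(\kappa,X)\mapsto\ad_\kappa^{-1}(X)$ of a
measure $b(X)\,d\kappa\,dX$ on $K_R\times V(F)$. Here $K_R$ is a compact open
subgroup of $R(F)$, and $b$ is locally bounded: up to a constant, it is the square
root of the absolute value of a polynomial on an open set, and zero elsewhere.

Integrate first over $R_Y(F)\backslash R(F)$ and then over
$R(F)\backslash M(F)$. The two facts show that the restriction of $\mu$ to
$\Gamma$ is at most a constant times the image, by
$$(m,X,n)\mapsto(m^{-1}\exp(X)\eta m,n),$$
of the restriction of $dm\,dX\,dn$ to a compact subset of
$M(F)\times V(F)\times U(F)$. The pull-back of $W$ by this map has a coordinate
$W'$ which is a nonzero regular function on the smooth irreducible variety
$M\times V\times U$. By compactness, it suffices to prove the estimate for $W'$
and $dm\,dX\,dn$ near each $F$-point of this variety.

The Taylor series of $W'$ at such a point is not zero. By the Weierstrass
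preparation theorem, in suitable local coordinates, $W'$ is a unit times a monic
polynomial of some degree $d$ in the last coordinate. The case $d=0$ is trivial.
If $d\geq1$, a monic polynomial of degree $d$ has absolute value $\leq\epsilon$
only within distance $\epsilon^{1/d}$ of one of its roots, hence on a subset of
$F$ of measure $O(\epsilon^{1/d})$. We conclude by Fubini's theorem. $\square$

\subsection{The weighted integral as a constant term}

Say that a sequence of complex numbers $(s_k)$, defined for large $k$, is
{\it almost polynomial} if $s_k=S(k)+O(\rho^k)$ for some polynomial $S$ and some
$\rho\in\,]0,1[$. The polynomial $S$ is unique, and we call $S(0)$ the
{\it constant term} of the sequence. It depends linearly on the sequence. Put
$\nabla s_k=s_{k+1}-s_k$. Then

\medskip

(1) if $(\nabla s_k)$ is almost polynomial, so is $(s_k)$.

\medskip

Indeed, after subtracting a polynomial from $s_k$, we may assume that
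$\nabla s_k=O(\rho^k)$. Then $s_k$ converges, with error $O(\rho^k)$.

\ass{Proposition}{Fix a curve adapted to $(\tG,\tM)$. For
$\bg\in\Dg(\tM(F),\omega)$ and $f\in C_c^\infty(\tG(F))$, the sequence
$J_{\tM}^{\tG}(a_k\bg,f)$ is almost polynomial, and its constant term is
$J_{\tM}^{\tG}(\bg,f)$.}

Proof. We may assume that $\bg$ is the orbital integral at an element $\gamma$.
We first show:

\medskip

(2) for each $\tL\in{\cal L}(\tM)$, the sequence
$s_k=J_{\tL}^{\tG}(a_k\gamma,\omega,f)$ is almost polynomial.

\medskip

By 2.1(3), formula 1.3(2) applies to $a_k\gamma$ for large $k$. Also
$\Phi(a_kx,n)=\Phi(x,n)$ for all $(x,n)$ once $k$ is large. Let $\Gamma$ be the
intersection of ${\cal O}\times U(F)$ with the support of $\Phi$. For
$z=(x,n)\in\Gamma$, put $u_k(z)=u(a_kx,n)$. In the formula for $s_k$, only the
factor $v_{\tL}(u_k(z))$ now depends on $k$. Let $d$ be the degree of the
polynomial of 1.2(1). Since $\omega$ and $\Phi$ are bounded,
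$$|\nabla^{d+1}s_k|\leq C_1\int_\Gamma|\nabla^{d+1}v_{\tL}(u_k(z))|\,d\mu(z).\leqno(3)$$

Let $w$ be one of the vectors of 1.2(1), and put
$h_k(z)=\log\|u_k(z)^{-1}w\|$. In the representation containing $w$, the
matrix entries of $u(x,n)^{\pm1}$ are regular functions on $\tM\times U$ divided
by a fixed power $\pi(x)^N$. For $x\in{\cal O}$ we have
$\pi(a(t)x)=\pi(a(t)\gamma)$. This is a nonzero analytic function of $t$, so
$\log|\pi(a_k\gamma)|$ is an affine function of $k$ for large $k$. In particular
the operator norms of $u_k(z)^{\pm1}$ grow at most exponentially, uniformly on
$\Gamma$. Hence
$$h_k(z)=O(k)\quad\text{uniformly for }z\in\Gamma.\leqno(4)$$

Next, $W(x,n)=\pi(x)^Nu(x,n)^{-1}w$ is regular on $\tM\times U$. Decomposing it
under the split torus $A$, we write $W(ax,n)$ as a finite sum
$\sum_\chi\chi(a)W_\chi(x,n)$ over characters of $A$. Expanding the functions
$\chi(a(t))$ in powers of $t$ gives
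$$W(a(t)x,n)=\sum_{j\geq0}t^jW_j(x,n),$$
where the $W_j$ are linear combinations of the regular maps $W_\chi$. They do
not all vanish on ${\cal O}\times U(F)$, since $W(a_k\gamma,n)\neq0$ for large
$k$. Let $W_e$ be the first one which does not. The $W_\chi$ are bounded on
$\Gamma$, so for small $t$ and all $z=(x,n)\in\Gamma$,
$$\|W(a(t)x,n)-t^eW_e(z)\|\leq C_2|t|^{e+1}.$$
Let $k$ be large and suppose that $\|W_e(z)\|>C_2|p|^k$. The ultrametric
inequality gives, for every $l\geq k$,
$$h_l(z)=le\log|p|+\log\|W_e(z)\|-N\log|\pi(a_l\gamma)|.$$
This is affine in $l$. By lemma 2.2, the $z\in\Gamma$ which we have excluded form
a set of measure $O(|p|^{ck})$, with $c>0$.

Do this for each of the finitely many vectors $w$. Outside a subset of $\Gamma$
of measure $O(|p|^{ck})$, the function $l\mapsto v_{\tL}(u_l(z))$ is a polynomial
of degree at most $d$ for $l\geq k$, so the integrand of (3) vanishes. On that
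subset the integrand is $O(k^d)$, by (4). Thus
$\nabla^{d+1}s_k=O(k^d|p|^{ck})$. Applying (1) $d+1$ times, we obtain (2).

Let $S_{\tL}$ be the polynomial attached to the sequence (2). Take the limit
1.2(3) along the sequence $(a_k)$. By 2.1(2), its coefficients grow only
polynomially, so the error terms disappear and
$$J_{\tM}^{\tG}(\gamma,\omega,f)=\lim_{k\to\infty}
\sum_{\tL\in{\cal L}(\tM)}c_{\tL}\,k^{d(\tL)}S_{\tL}(k).$$
A polynomial which has a finite limit at infinity is constant, so this limit is
the value of the sum at $k=0$. As $d(\tL)>0$ for $\tL\neq\tM$, that value is
$S_{\tM}(0)$. $\square$

\section{The unramified case}

\subsection{Stable distributions and transfer}

We now impose the hypotheses of [II] 4.1: the triple $(G,\tG,{\bf a})$ is
unramified and $p$ is large. We fix a hyperspecial subspace $\tK$ of $\tG(F)$
whose group $K$ is in good position relative to $M$. Hyperspecial subgroups have
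measure $1$. Our argument uses the same two consequences of the hypothesis on $p$
as [II] 4.6 and 4.7:

\medskip

(1) $p>5$, and $p$ does not divide the cardinality $n_\beta$ of the
$\theta$-orbit of any root $\beta$ of $G$.

\medskip

Let ${\bf M}'=(M',{\cal M}',\tilde\zeta)$ be an elliptic unramified endoscopic
datum of $\tM$. Its space $\tM'$ is quasi-split with inner torsion. By
ellipticity, the natural homomorphism $\xi:A\to A_{\tM'}$ is an isogeny.

Functions and distributions on an endoscopic datum
${\bf G}'=(G',{\cal G}',\tilde s)$ are defined by means of auxiliary data, whose
choice is free ([I] 2.5, 6.3). It is well known that an unramified datum needs no
central extension. Indeed, ${\cal G}'$ contains the inertia group $I_F$. Choose
an element of ${\cal G}'$ above a Frobenius element $\phi$ which preserves a
pinning of $\hat G'$. Sending it to $\phi$ extends the identity of
$\hat G'\times I_F$ to an isomorphism ${\cal G}'\simeq{}^LG'$. We use such
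auxiliary data throughout, and fix one set of them for ${\bf M}'$, with transfer
factor $\Delta$. Two such sets are related by the rule of [I] 2.5:

\medskip

(2) a change of auxiliary data for ${\bf M}'$ multiplies distributions by a
function $\lambda$ on $\tM'(F)$ which is invariant under conjugation and
transforms under translation by a continuous character of $M'(F)$.

\medskip

The space $\Ds({\bf M}')$ is now $\Ds(\tM'(F))$. By definition, it consists of
the geometric distributions which vanish on every function whose strongly regular
stable orbital integrals are all zero. If $\varphi^{{\bf M}'}$ denotes a transfer
of $\varphi\in C_c^\infty(\tM(F))$, the map
$\tr:\Ds({\bf M}')\to\Dg(\tM(F),\omega)$ is given by
$\tr(\bd)(\varphi)=\bd(\varphi^{{\bf M}'})$ ([I], section 5). We need two formal
properties of it.

The correspondence of semisimple classes is a morphism over $F$ from the variety
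of classes of $\tM'$ to that of $\tM$ ([I] 1.8, [KS] 3.3). If $y$ corresponds to
$x$, then $\xi(a)y$ corresponds to $ax$. So $\pi$ pulls back to a regular function
$\pi_0$ on $\tM'$, invariant under $M'$. Multiplying $\varphi$ by the
characteristic function of $\{|\pi|\geq\epsilon\}$ multiplies its transfer by
that of $\{|\pi_0|\geq\epsilon\}$. Therefore

\medskip

(3) if $\bd$ is supported in $\{|\pi_0|\geq\epsilon\}$, then $\tr(\bd)$ is
supported in $\{|\pi|\geq\epsilon\}$.

\medskip

There is a continuous character $\chi$ of $A(F)$ such that
$\Delta(\xi(a)y,ax)=\chi(a)\Delta(y,x)$ for all $(y,x)$ ([KS] 5.1). If
$\chi(a)=1$, the function $\varphi^{{\bf M}'}(\xi(a)\,\cdot)$ is thus a transfer of
$\varphi(a\,\cdot)$. Therefore

\medskip

(4) $\tr(\xi(a)\bd)=a\,\tr(\bd)$ for $a\in A(F)$ close to $1$.

\subsection{The stable and endoscopic linear forms}

We recall the definitions of [II] 4.1--4.3, written with our auxiliary data.
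First,
$$r_{\tM}^{\tG}(\bg,\tK)=J_{\tM}^{\tG}(\bg,{\bf 1}_{\tK}).$$
Next, let $\tH$ be an unramified space, quasi-split with inner torsion, which has
$\tM'$ as a Levi space. Let $\tK_H$ be a hyperspecial subspace, conjugated under
$H_{AD}(F)$ into good position relative to $M'$. For $\bd\in\Ds(\tM'(F))$, one
defines by induction on $\dim H$
$$s_{\tM'}^{\tH}(\bd,\tK_H)=r_{\tM'}^{\tH}(\bd,\tK_H)
-\sum_{s\neq1}i_{\tM'}(\tH,\tH'(s))\,
s_{\tM'}^{\tH'(s)}(\lambda_s\bd,\tK'_H(s)),\leqno(1)$$
where $s\in Z(\hat M')^{\Gamma_F}/Z(\hat H)^{\Gamma_F}$. Finally,
$$r_{\tM}^{\tG,{\cal E}}({\bf M}',\bd,\tK)=\sum_{\tilde s}
i_{\tM'}(\tG,\tG'(\tilde s))\,
s_{\tM'}^{\tG'(\tilde s)}(\lambda_{\tilde s}\bd,\tK'(\tilde s)),\leqno(2)$$
where
$\tilde s\in\tilde\zeta Z(\hat M)^{\Gamma_F,\hat\theta}/Z(\hat G)^{\Gamma_F,\hat\theta}$.
Here $\tH'(s)$ and $\tG'(\tilde s)$ are the endoscopic spaces attached to $s$ and
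$\tilde s$ ([I] 3.3). They are unramified, have $\tM'$ as a Levi space, and carry
hyperspecial subspaces $\tK'_H(s)$ and $\tK'(\tilde s)$ ([I] 6.2). The functions
$\lambda_s$ and $\lambda_{\tilde s}$ are as in 3.1(2): they make the passage to the
auxiliary data inherited from these spaces, with their normalized transfer
factors. The coefficients $i_{\tM'}$ are the rational numbers of [II] 1.10 and
1.12. They vanish except for the finitely many elliptic data, and their values
will play no role.

\ass{Lemma}{(i) There is a finite family $(c_j,\tH_j,f_j,\lambda_j)_{1\leq j\leq q}$
such that, for all $\bd\in\Ds({\bf M}')$,
$$r_{\tM}^{\tG,{\cal E}}({\bf M}',\bd,\tK)
=\sum_{j=1}^qc_jJ_{\tM'}^{\tH_j}(\lambda_j\bd,f_j).$$
Here $c_j\in{\mathbb Q}$, $\tH_j$ has $\tM'$ as a Levi space,
$f_j\in C_c^\infty(\tH_j(F))$, and $\lambda_j$ is a function as in 3.1(2).

(ii) If $a(t)$ is the curve of lemma 2.1, then $\xi(a(t))$ is adapted to every
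pair $(\tH_j,\tM')$.}

Proof. We obtain (i) by substituting (1) into (2) until no stable term is left.
The roots of $H'(s)$ are among those of $H$, so every root $\beta'$ of $H_j$ is a
root of some $G'(\tilde s)$. By [KS] 1.3.9 (see [I] 1.6), its pull-back to the
maximal torus of $G$ is the sum, or twice the sum, of the $\theta$-orbit of a root
$\beta$ of $G$. Since $\theta$ fixes $A$, we have $\beta'\circ\xi=m\beta$ on $A$,
with $m=n_\beta$ or $2n_\beta$. By 3.1(1), $m$ is prime to $p$. If $\beta'$ is
nontrivial on $A_{\tM'}=\xi(A)$, the restriction of $\beta$ to $A$ belongs to
$\Sigma(A)$. So (ii) follows from lemma 2.1. $\square$

\subsection{The weighted fundamental lemma}

\ass{Theorem}{Under the hypotheses of 3.1, every $\bd\in\Ds({\bf M}')$ satisfies
$$r_{\tM}^{\tG,{\cal E}}({\bf M}',\bd,\tK)=r_{\tM}^{\tG}(\tr(\bd),\tK).$$}

This is theorem 4.4 of [II]. As there, we quote the usual weighted fundamental
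lemma:

\medskip

(1) the equality holds when $\bd$ is the stable orbital integral at a strongly
$\tG$-regular semisimple element of $\tM'(F)$.

\medskip

It is theorem 3.8 of [W], whose hypotheses are the weighted fundamental lemma for
Lie algebras and its non-standard variant ([N], [CL], [H]). We apply (1) only to
the given data $\tG,\tM,{\bf M}',\tK$. So the theorem holds for any unramified
data for which (1) and 3.1(1) hold.

\subsection{Proof of the theorem}

Put $f={\bf 1}_{\tK}$. By lemma 3.2(i), we must show that the linear form
$$\ell(\bd)=J_{\tM}^{\tG}(\tr(\bd),f)
-\sum_{j=1}^qc_jJ_{\tM'}^{\tH_j}(\lambda_j\bd,f_j)$$
is zero on $\Ds({\bf M}')$. For $1\leq j\leq q$, let $\pi_j$ be the function on
$\tM'$ attached by 1.3 to $(\tH_j,\tM')$. The function $\pi_0$ was defined in 3.1.
For $\epsilon>0$, put
$$\Omega_\epsilon=\{y\in\tM'(F);\ |\pi_j(y)|\geq\epsilon\text{ for }0\leq j\leq q\}.$$
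This set is open, closed and invariant under stable conjugation. Let us prove:

\medskip

(1) $\ell(\bd)=0$ if $\bd$ is supported in $\Omega_\epsilon$.

\medskip

Lemma 1.3, applied to $f$ and to the $f_j$, provides functions $\varphi$ and
$\varphi_j$. Put
$$\psi={\bf 1}_{\Omega_\epsilon}\Big(\varphi^{{\bf M}'}
-\sum_{j=1}^qc_j\lambda_j\varphi_j\Big)\in C_c^\infty(\tM'(F)).$$
In view of 3.1(3), we have $\ell(\bd)=\bd(\psi)$ for every stable $\bd$ supported
in $\Omega_\epsilon$. Consider the stable orbital integral of $\psi$ at a strongly
$\tG$-regular element $y$. If $y\in\Omega_\epsilon$, it is zero by 3.3(1). If
$y\notin\Omega_\epsilon$, it is zero because $\psi$ vanishes on the stable class
of $y$. Such elements $y$ are dense in the strongly regular set of $\tM'(F)$, on
which stable orbital integrals are locally constant. So all the strongly regular
stable orbital integrals of $\psi$ vanish. By the definition of stability,
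$\bd(\psi)=0$. This proves (1).

Now let $\bd\in\Ds({\bf M}')$ be arbitrary, and use the curve of lemma 2.1. The
distribution $\bd$ is a combination of orbital integrals at finitely many
elements $y$. For large $k$, none of the numbers $\pi_j(\xi(a_k)y)$ is zero. For
$j\geq1$, this is 2.1(3) for $(\tH_j,\tM')$, which applies by lemma 3.2(ii). For
$j=0$, it is 2.1(3) for an element $x\in\tM(\bar F)$ corresponding to the
semisimple part of $y$. Thus $\xi(a_k)\bd$ is a stable distribution supported in
$\Omega_\epsilon$ for some $\epsilon$ depending on $k$, and (1) gives
$\ell(\xi(a_k)\bd)=0$. By 3.1(2) and 3.1(4), this means that, for large $k$,
$$J_{\tM}^{\tG}(a_k\,\tr(\bd),f)
-\sum_{j=1}^qc_jJ_{\tM'}^{\tH_j}(\xi(a_k)(\lambda_j\bd),f_j)=0.$$
Proposition 2.3 applies to each term. Taking constant terms, we obtain
$\ell(\bd)=0$. $\square$

\bigskip

{\bf Bibliography}

\medskip

[A1] J. Arthur: {\it The local behaviour of weighted orbital integrals}, Duke
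Math. J. 56 (1988), p. 223--293

[A2] J. Arthur: {\it The trace formula in invariant form}, Annals of Math. 114
(1981), p. 1--74

[CL] P.-H. Chaudouard, G. Laumon: {\it Le lemme fondamental pond\'er\'e I, II},
Compositio Math. 146 (2010) and Annals of Math. 176 (2012)

[GP] L. Gratien, X. Pig\'e: {\it The weighted fundamental lemma via $p$-adic
integration}, arXiv:2612.33495 (2026)

[H] C. Halleck-Dub\'e: {\it The weighted fundamental lemma for non-split groups},
arXiv:2611.26750 (2026)

[KS] R. Kottwitz, D. Shelstad: {\it Foundations of twisted endoscopy},
Ast\'erisque 255 (1999)

[Li] W.-W. Li: {\it Stabilization of the trace formula for metaplectic groups},
arXiv:2109.06581 (2021)

[MW] C. Moeglin, J.-L. Waldspurger: {\it Stabilisation de la formule des traces
tordue}, Progress in Math. 316 and 317, Birkh\"auser (2016)

[N] Ng\^o Bao Ch\^au: {\it Le lemme fondamental pour les alg\`ebres de Lie},
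Publ. Math. IH\'ES 111 (2010), p. 1--169

[R] R. Ranga Rao: {\it Orbital integrals in reductive groups}, Annals of Math. 96
(1972), p. 505--510

[I] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue I:
endoscopie tordue sur un corps local}, arXiv:1401.4569 (2014)

[II] J.-L. Waldspurger: {\it Stabilisation de la formule des traces tordue II:
int\'egrales orbitales et endoscopie sur un corps local non-archim\'edien;
d\'efinitions et \'enonc\'es des r\'esultats}, arXiv preprint, January 2014

[W] J.-L. Waldspurger: {\it A propos du lemme fondamental pond\'er\'e tordu},
Math. Ann. 343 (2009), p. 103--174

\end{document}
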